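\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\title{Spectra and Gauge Accessibility on Complex Thermal AdS\\ for Any Spin and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the full $L^2$ spectrum of the tensor Laplacians on thermal AdS$_{d+1}$, $d\geq2$, for all complex temperatures and angular potentials at which the free-field partition function converges. For $d=2$ this includes the rotating BTZ black hole and its $SL(2,\Z)$ images. Although the operators are not self-adjoint, their essential spectrum is that of hyperbolic space. On transverse-traceless tensors of spin $s$, the rest of the spectrum consists of semisimple eigenvalues. These sit exactly at the poles of the partition function with $\re\Delta>d/2$, where $\Delta$ is the conformal dimension. There are no eigenvalues if and only if the inverse temperature is real and the angular velocities do not exceed $d/2s$. We also show that, for every spin and throughout the same domain, the transverse-traceless decomposition holds and the de Donder gauge is reached by a unique square-integrable gauge parameter. Uniqueness fails at points arbitrarily close to this domain.
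\end{abstract}

\section{Introduction}

The one-loop partition function of AdS$_3$ gravity on a solid torus is one of the few quantities in quantum gravity known in closed form. It was obtained by Maloney and Witten \cite{MW}, and from heat kernels in \cite{GMY,DGG}:
\begin{equation}\label{Z1}
Z^{\text{(1-loop)}}=\frac{\det^{1/2}_T(-\nabla^2+2)}{\det^{1/2}_{TT}(-\nabla^2-2)}=\prod_{m\geq2}\frac{1}{(1-q^m)(1-\tilde q^m)}\,,\qquad q=e^{-\beta+i\theta}\,,\quad \tilde q=e^{-\beta-i\theta}\,.
\end{equation}
Acosta, Garbarz, Goya and Leston \cite{AGGL} studied the operators behind this formula for real $\beta$ and $\theta$. They found the spectra $[4,\infty)$ on transverse vectors and $[1,\infty)$ on transverse-traceless (TT) tensors, with no eigenvalues. They also showed that square-integrable ghosts suffice to reach the de Donder gauge. For real moduli, higher spins and dimensions fall under the Plancherel theorem of Bunke and Olbrich for convex cocompact quotients \cite{BO,Olbrich}.

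However, a real angular velocity makes $\theta$ imaginary, and the product in \eqref{Z1} converges for all independent $|q|,|\tilde q|<1$. The metric is then complex, the operators are not self-adjoint, and eigenvalues can appear. Kolanowski et al.\ \cite{KMRRT}, building on \cite{DD,CKS}, exhibited graviton eigenmodes of the rotating BTZ geometry which become the Schwarzian modes near extremality. These modes and their lower-spin analogues were analyzed in \cite{BCJ,DDMT}. In the work closest to the present one, Mancilla \cite{Mancilla} continued the radial operator while keeping its Hermitian norm. He showed that the Schwarzian modes are scattering resonances which turn into bound states when their Matsubara number satisfies $2\leq|m|<r_+/(r_+-r_-)$.

These analyses treat spin at most two in three dimensions, and they solve a hypergeometric equation for each Fourier mode. For a non-self-adjoint operator this does not determine the spectrum. The spectrum of an infinite direct sum can be much larger than the closure of the union of the spectra, since the resolvents need not be uniformly bounded. Gauge accessibility is also in question: the positivity argument of \cite{AGGL} is lost, and the de Donder gauge is known to fail on some rotating near-horizon geometries \cite{KMRRT}.

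We therefore consider thermal AdS$_{d+1}$, with $d\geq2$ and complex moduli $\beta,\theta_1,\dots,\theta_{\lfloor d/2\rfloor}$, and ask:
\begin{enumerate}
\item What is the essential spectrum of the tensor Laplacians?
\item What are all their eigenvalues, including embedded ones, and with which multiplicities?
\item Do the de Donder gauge and the TT decomposition remain available?
\end{enumerate}
We answer these questions in the domain
\begin{equation}\label{domain}
\re\beta>0\,,\qquad \Omega:=\frac{\max_j|\im\theta_j|}{\re\beta}<1\,,
\end{equation}
which for $d=2$ is exactly $|q|,|\tilde q|<1$. For TT tensors of spin $s$ the answer is
\begin{equation}\label{main}
\Spec_{TT}(-\nabla^2)=\left[\tfrac{d^2}{4}+s,\infty\right)\cup\left\{\Delta(d-\Delta)+s\ :\ \Delta\text{ is a pole of }Z_s,\ \re\Delta>\tfrac d2\right\},
\end{equation}
where $Z_s(\Delta)$, defined in \eqref{Zc}, is the thermal partition function of a free field of spin $s$ and dimension $\Delta$. The link between such poles, normal modes and Selberg zeta functions is known \cite{DHS,KMS,MS}. So is the fact that non-unitary twists move the zeros of the zeta function of a cylinder (see \cite{Pohl}). What we prove is that these poles, together with the continuum, are the whole spectrum. No radial equation has to be solved. Instead, a Liouville-type argument shows that every eigenfunction is a polynomial on horospheres.

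In Section 2 we define the operators. In Section 3 we answer the first two questions for tensors of arbitrary symmetry. In Section 4 we answer the third one and prove \eqref{main}. The estimates near the conformal boundary are in the Appendix.

\section{The Complex Saddles}

\subsection{Identifications and Coordinates}

We start from $\HH^{d+1}$ with metric $(dz^2+dx^2)/z^2$, $x\in\R^d$, and the orthonormal frame $e_0=z\partial_z$, $e_a=z\partial_{x_a}$. In this frame a tensor field is a function with values in a space $V$. We allow $V$ to be the complexification of any $O(d+1)$-invariant space of real tensors of rank $r$. The covariant derivatives are $\nabla_0=e_0$ and $\nabla_a=e_a+T_a$, where $T_a$ is the rotation generator acting on vectors by $T_ae_b=\delta_{ab}e_0$ and $T_ae_0=-e_a$. Hence
\begin{equation}\label{LH}
L_{\HH}:=-\nabla^2=e_0(d-e_0)-\sum_a(e_a+T_a)^2\,.
\end{equation}
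We call $\Sigma\subset[0,\infty)$ the spectrum of this self-adjoint operator and $\Sigma_p$ its set of $L^2$ eigenvalues. The matrix $\cM=-\sum_aT_a^2$ is non-negative and commutes with $O(d)$. We denote by $V_c$ its eigenspace with eigenvalue $c$.

We now introduce the coordinates
\begin{equation}
t=\tfrac12\log(z^2+|x|^2)\,,\qquad y=x/z\,,\qquad \jy=\sqrt{1+|y|^2}\,.
\end{equation}
In them $z=e^t/\jy$, the volume element is $dt\,d^dy$, and
\begin{equation}\label{frame}
e_0=-y\cdot\partial_y+\jy^{-2}\partial_t\,,\qquad e_a=\partial_{y_a}+y_a\jy^{-2}\partial_t\,.
\end{equation}
Thermal AdS is the quotient $(t,y)\sim(t+\beta,e^{\Theta}y)$, where $e^\Theta$ rotates the $(2j-1,2j)$ plane by $\theta_j$. This rotation acts on fields as $e^{-i\theta\cdot J}$, with
\begin{equation}
iJ_j=K_j-S_j\,,\qquad K_j=y_{2j-1}\partial_{y_{2j}}-y_{2j}\partial_{y_{2j-1}}\,,
\end{equation}
where $S_j$ is the generator acting on $V$. A field $\psi$ descends to the quotient precisely when $\phi(v,\cdot)=e^{iv\theta\cdot J}\psi(\beta v,\cdot)$ has period one in $v$. We can thus work on the fixed manifold $(\R/\Z)\times\R^d$, with metric
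\begin{equation}\label{metric}
ds^2=\beta^2\jy^2dv^2+(dy+\Theta y\,dv)^2-\jy^{-2}(y\cdot dy)^2\,.
\end{equation}
By a complex saddle we mean \eqref{metric} with real $(v,y)$ and complex $(\beta,\theta)$. The rotating BTZ black hole, with real radial coordinate and horizons $r_+>r_-\geq0$, is the case
\begin{equation}\label{btz}
d=2\,,\qquad\beta=2\pi r_+\,,\qquad\theta=2\pi i r_-\,,\qquad \Omega=r_-/r_+\,.
\end{equation}
Here $\beta$ is the length of the horizon, and not the inverse Hawking temperature.

\subsection{The Laplacian for Complex Moduli}

Passing from $\psi$ to $\phi$ replaces $\partial_t$, in every invariant differential operator, by
\begin{equation}
D=\beta^{-1}(\partial_v-i\theta\cdot J)\,.
\end{equation}
From \eqref{LH} and \eqref{frame}, the operator $-\nabla^2$ of the metric \eqref{metric} is
\begin{equation}\label{L}
L=-\partial_{y_a}(\delta_{ab}+y_ay_b)\partial_{y_b}-2T\cdot\partial_y+\cM-\jy^{-2}\left(2\,T\cdot y\,D+D^2\right).
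\end{equation}
The coefficients are holomorphic in the moduli. Therefore any identity between invariant operators on $\HH^{d+1}$ remains true on the complex saddles.

We use the Hermitian norm $\|\phi\|^2=\int dv\,d^dy\,|\phi|^2$, which for real moduli is that of \cite{AGGL} up to a constant. We call $H^k$ the Sobolev spaces of the reference metric $\beta=1$, $\theta=0$, and take $H^2$ as the domain of $L$. In the reference frame $\partial_v=e_0+y_ae_a$ and $K_j=y_{2j-1}e_{2j}-y_{2j}e_{2j-1}$. Hence the coefficients of $L$ in this frame are bounded, together with all their derivatives.

\subsection{Ellipticity}\label{sec:ell}

Let us see how \eqref{domain} enters. At a covector $k\,dv+\eta\cdot dy$, the principal symbol of $L$ is the scalar
\begin{equation}
\sigma=\alpha^2+\frac{(k-\theta\cdot\ell)^2}{\beta^2\jy^2}\,,\qquad \alpha^2=|\eta|^2+(y\cdot\eta)^2\,,\qquad \ell_j=y_{2j-1}\eta_{2j}-y_{2j}\eta_{2j-1}\,.
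\end{equation}
Write $\beta=\beta_1+i\beta_2$. Since $\sum_j|\ell_j|\leq|y||\eta|$, we have $(k-\theta\cdot\ell)/\jy=b+i\mu\alpha$ with $b,\mu$ real and $|\mu|\leq\Omega\beta_1$. Then
\begin{equation}\label{pos}
|\beta|^2\re(\beta\sigma)=\beta_1(|\beta|^2-\mu^2)\,\alpha^2+2\beta_2\mu\,\alpha b+\beta_1b^2\,.
\end{equation}
This quadratic form in $(\alpha,b)$ has determinant $|\beta|^2(\beta_1^2-\mu^2)$, so it is uniformly positive when $\Omega<1$. This is the positivity of $\re(\sqrt g\,g^{\mu\nu})$, one of the Kontsevich--Segal--Witten conditions \cite{KS,Witten}. Since $\alpha^2+b^2$ is comparable to the reference norm $\alpha^2+k^2/\jy^2$, an integration by parts gives
\begin{equation}
\re\langle\phi,\beta L\phi\rangle\geq C^{-1}\|\phi\|^2_{H^1}-C\|\phi\|^2\,.
\end{equation}

The reference metric has bounded geometry, so elliptic estimates hold uniformly. It follows that $L$ is closed and, by the Lax--Milgram lemma, that $L-\lambda$ is invertible for sufficiently negative $\lambda$. Moreover, $L$ equals its transpose under the bilinear pairing $\int dv\,d^dy\,\phi\cdot\phi'$, because it does so for real moduli. Elliptic regularity and duality then give
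\begin{equation}\label{iso}
\lambda\notin\Spec(L)\quad\Longrightarrow\quad L-\lambda:H^{k+2}\to H^k\ \text{ is an isomorphism for all }k\in\Z\,.
\end{equation}
From now on we assume \eqref{domain} unless stated otherwise.

\section{Spectrum of Tensor Laplacians}

Let $\mathcal P_N$ be the space of homogeneous polynomials of degree $N$ in $y$. Let $\nu_c(N,m)$ be the dimension of the subspace of $\mathcal P_N\otimes V_c$ on which $J=m\in\Z^{\lfloor d/2\rfloor}$. We define
\begin{equation}\label{Zc}
Z_c(\Delta)=\prod_{N\geq0}\prod_m\left(1-e^{-\beta(\Delta+N)-i\theta\cdot m}\right)^{-\nu_c(N,m)}\,.
\end{equation}
This is the partition function of a free boson whose one-particle states are a primary of dimension $\Delta$ in $V_c$ and its descendants. Each vector index carries at most one unit of angular momentum, so
\begin{equation}\label{weights}
\nu_c(N,m)\neq0\quad\Longrightarrow\quad \textstyle\sum_j|m_j|\leq N+r\,.
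\end{equation}
The exponentials in \eqref{Zc} thus decay at least like $e^{-(1-\Omega)N\re\beta}$, while the multiplicities grow polynomially. Hence $1/Z_c$ is entire, and the poles of $Z_c$ are at
\begin{equation}\label{poles}
\Delta=E_{n,m}-N\,,\qquad E_{n,m}=\frac{i(2\pi n-\theta\cdot m)}{\beta}\,,\qquad n\in\Z\,,\quad\nu_c(N,m)\neq0\,.
\end{equation}
By the essential spectrum we mean the set of $\lambda$ for which $L-\lambda:H^2\to L^2$ is not Fredholm. This section proves the following statement.

\medskip
\noindent\textbf{Theorem 1.} \emph{The essential spectrum of $L$ is $\Sigma$, and the rest of the spectrum consists of isolated eigenvalues. For every $\lambda\in\C\setminus\Sigma_p$,
\begin{equation}\label{mult}
\dim\bigcup_{j\geq1}\ker(L-\lambda)^j=2\sum_{(c,\Delta)}\big(\text{order of the pole of $Z_c$ at $\Delta$}\big)\,,
\end{equation}
where the sum runs over the pairs with $\Delta(d-\Delta)+c=\lambda$ and $\re\Delta>d/2$.}
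\medskip

Notice that \eqref{mult} also counts eigenvalues embedded in the continuum. For symmetric traceless tensors $\Sigma_p$ is empty, as we recall in Section 4.

\subsection{The Essential Spectrum}\label{sec:ess}

We rely on three standard facts \cite{Kato,DZ}:
\begin{enumerate}
\item A bounded operator $A$ satisfying $\|f\|\leq C(\|Af\|+\|Kf\|)$, with $K$ compact, has closed range and finite-dimensional kernel. The index of such operators is constant along norm-continuous families.
\item A holomorphic family of Fredholm operators on a connected open subset of $\C$ is either nowhere invertible or invertible outside a discrete set.
\item If unit vectors $\phi_k$ tend weakly to zero and $(L-\lambda)\phi_k\to0$, then $L-\lambda$ is not Fredholm. Such a sequence is called a Weyl sequence.
\end{enumerate}
In Appendix \ref{app:est} we construct a Weyl sequence for each $\lambda\in\Sigma$. For each $\lambda\notin\Sigma$ we prove there that, for some $C$ and $R$,
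\begin{equation}\label{apriori}
\|\phi\|_{H^2}\leq C\left(\|(L-\lambda)\phi\|+\|\phi\|_{L^2(|y|<R)}\right).
\end{equation}
This estimate controls all Fourier modes at once. The set $\C\setminus\Sigma$ is connected, and by Section \ref{sec:ell} it contains points where $L-\lambda$ is invertible. By facts 1 and 2, $L-\lambda$ is Fredholm of index zero on this set and invertible outside a discrete subset. At the exceptional points it has a kernel. This proves the first sentence of Theorem 1.

\subsection{Proof that the Eigenfunctions are Polynomials}

The operator \eqref{L} commutes with $\partial_v$, with the $J_j$, and with the projections onto the isotypic components of $SO(d)$. A solution of $(L-\lambda)^j\phi=0$ is therefore an orthogonal sum of solutions $e^{2\pi inv}f(y)$, where $Jf=mf$ and the rotations of $f$ span a finite-dimensional space. On such a component $D$ acts as the number $E=E_{n,m}$. It follows that
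\begin{equation}
\psi=e^{Et}f(y)
\end{equation}
solves $(L_\HH-\lambda)^j\psi=0$ on the \emph{real} hyperbolic space. In addition, every $L_\HH^k\psi$ is square integrable on the slices of constant $t$.

We claim that if $\lambda\notin\Sigma_p$ and $\re E\geq0$, then
\begin{equation}\label{poly}
\psi=z^EP(y)\,,\qquad P\text{ a polynomial with }\deg P<\re E-\tfrac d2\,.
\end{equation}

The first step is to show that
\begin{equation}\label{conormal}
\jy^{|\gamma|}\partial_y^\gamma f\in L^2(\R^d)\quad\text{for every multi-index }\gamma\,.
\end{equation}
By elliptic estimates on unit balls, all frame derivatives of $\psi$ are square integrable on $|t|\leq1$. Using \eqref{frame} and induction, any product of $y\cdot\partial_y$ and the $\partial_{y_a}$ maps $f$ into $L^2$. The same holds for every element of the finite-dimensional span of the rotations of $f$. This span is preserved by the rotation generators, which up to sign differ from $K_{ab}=y_a\partial_{y_b}-y_b\partial_{y_a}$ by constant matrices. So the $K_{ab}$ can be included in the products too. The identity $|y|^2\partial_{y_a}=y_a\,y\cdot\partial_y+y_bK_{ba}$ now gives \eqref{conormal}. In particular, by Sobolev embedding, $\psi$ and its derivatives grow at most polynomially in $x$, locally uniformly in $z$.

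The second step is to remove the zero momentum along the horospheres. Take $\chi\in C_c^\infty(\R^d\setminus\{0\})$, and let $F_\chi=\chi(-i\partial_x)$, which is a convolution in $x$ with a Schwartz function. We show that $F_\chi\psi\in L^2(\HH^{d+1})$. With a smooth cutoff in $t$, write $\psi=\psi_++\psi_-$, where $\psi_+$ is supported in $t\geq-1$ and $\psi_-$ in $t\leq0$.

For $\psi_+$ we use
\begin{equation}
\partial_{x_a}=e^{-t}\left(\jy\,\partial_{y_a}+y_a\jy^{-1}\partial_t\right).
\end{equation}
By \eqref{conormal}, the norm of $(\partial_x^2)^k\psi_+$ on a slice is $O(e^{(\re E-2k)t})$. So this field is in $L^2(\HH^{d+1})$ when $2k>\re E$. Applying to it the bounded multiplier $\chi(p)/(-|p|^2)^k$ gives $F_\chi\psi_+\in L^2$.

For $\psi_-$, let $\psi_k$ be its restriction to $-k-1<t\leq-k$, with $k\geq0$. The norms $\|\psi_k\|$ are bounded because $\re E\geq0$, and $\psi_k$ is supported in $|x|\leq e^{-k}$. The Young and Cauchy--Schwarz inequalities give, for each $z$,
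\begin{equation}
\|F_\chi\psi_k(z,\cdot)\|_{L^2}\leq C\|\psi_k(z,\cdot)\|_{L^1}\leq C'e^{-kd/2}\|\psi_k(z,\cdot)\|_{L^2}\,.
\end{equation}
Squaring and integrating against $dz/z^{d+1}$, we get $\|F_\chi\psi_k\|\leq C''e^{-kd/2}$. The sum over $k$ converges, so $F_\chi\psi_-\in L^2$.

For the last step, we apply this to each $(L_\HH-\lambda)^i\psi$. The fields $\Psi_i=F_\chi(L_\HH-\lambda)^i\psi$ are then in $L^2$. Since $L_\HH$ commutes with translations in $x$, they satisfy $(L_\HH-\lambda)\Psi_i=\Psi_{i+1}$ and $\Psi_j=0$. As $\lambda\notin\Sigma_p$, downward induction gives $\Psi_0=0$. This holds for all $\chi$, so the Fourier transform of $\psi(1,x)=\langle x\rangle^Ef(x)$ is supported at the origin. Therefore $f=\jy^{-E}P(y)$ with $P$ a polynomial. Such a function is in $L^2(\R^d)$ exactly when $\deg P<\re E-d/2$, which proves \eqref{poly}.

If $\re E<0$ we first apply the isometry $t\to-t$. It commutes with rotations, preserves the slice norms and changes $E$ into $-E$. The solutions are then the mirror images of those in \eqref{poly}.

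\subsection{Eigenvalues and their Multiplicities}

For $\re E_{n,m}>0$, let $\mathcal F_{n,m}$ be the finite-dimensional space of $V$-valued polynomials with $J=m$ and degree less than $\re E_{n,m}-d/2$. The corresponding fields $e^{2\pi inv}\jy^{-E}P$ belong to every $H^k$. On $z^EP(y)$ the frame acts as $e_0=E-y\cdot\partial_y$ and $e_a=\partial_{y_a}$. So $L$ acts on $P$ as
\begin{equation}\label{triangular}
(E-y\cdot\partial_y)(d-E+y\cdot\partial_y)+\cM-2T\cdot\partial_y-\partial_y^2\,.
\end{equation}
The last two terms lower the degree. Thus $L$ preserves $\mathcal F_{n,m}$ and is triangular on it. Its diagonal entries are $\Delta(d-\Delta)+c$, with $\Delta=E_{n,m}-N$, each repeated $\nu_c(N,m)$ times. The bound on the degree says that $\re\Delta>d/2$.

The mirror images in the sector $(-n,-m)$ give the same entries, since $\nu_c(N,-m)=\nu_c(N,m)$ for a real representation. Comparing with \eqref{poles}, we see that only finitely many sectors contribute to a given $\lambda$, and we obtain \eqref{mult}. This completes the proof of Theorem 1.

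We will also need a bound on the real poles. If $\Delta$ in \eqref{poles} is real, then $(\Delta+N)\re\beta=\im\theta\cdot m$, and \eqref{weights} gives
\begin{equation}\label{realbound}
\Delta\leq\Omega r-(1-\Omega)N\leq\Omega r\,.
\end{equation}
If $\beta$ is real, the same bound holds for $\re\Delta$ at every pole.

\section{Symmetric Tensors and Gauge Fields}

We represent symmetric tensors of rank $r$ by homogeneous polynomials of degree $r$ in an auxiliary vector $u=(u_0,u_a)$. Then $T_a=u_0\partial_{u_a}-u_a\partial_{u_0}$, and we define
\begin{equation}
\grad=u\cdot\nabla\,,\quad\dv=\partial_u\cdot\nabla\,,\quad\tr=\partial_u^2\,,\qquad C_r=r(r+d-1)\,,\quad a_r=d+2r-1\,.
\end{equation}
On traceless tensors of rank $r$, the traceless gradient is $G=\grad-a_r^{-1}u^2\dv$. In curvature $-1$ the Lichnerowicz Laplacian $\Lambda=L-C_r$ commutes with $\dv$ and $G$, and the Ricci identity gives
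\begin{equation}\label{comm}
\dv\grad-\grad\dv=-(L+C_r)\,.
\end{equation}

Under $O(d)$, the traceless tensors of rank $r$ split into the spaces $W_h$ of traceless symmetric tensors on $\R^d$ of rank $h=0,\dots,r$. On $W_h$ the matrix $\cM$ is the difference of Casimirs, $c=C_r-h(h+d-2)$. Its smallest value is $c=r$, attained only on $W_r=\ker\partial_{u_0}$. The function $Z_s$ in \eqref{main} is \eqref{Zc} with $V_c=W_s$.

For $d\geq2$, the Laplacian on TT symmetric tensors on $\HH^{d+1}$ has purely continuous spectrum \cite{CH}. The divergence of an $L^2$ eigentensor is an $L^2$ eigentensor of lower rank, so by induction $\Sigma_p$ is empty for all traceless symmetric tensors. By Appendix \ref{app:model}, $\Sigma=[d^2/4+r,\infty)$.

If $\Delta(d-\Delta)$ is real and $\re\Delta>d/2$, then $\Delta$ is real. Theorem 1 and \eqref{realbound} thus imply that on traceless tensors of rank $r$
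\begin{equation}\label{realspec}
\Spec(L)\cap\R\subset\big[\,r+\Delta_*(d-\Delta_*),\infty\big)\subset(-C_r,\infty)\,,\qquad\Delta_*=\max\left(\tfrac d2,\Omega r\right).
\end{equation}
The second inclusion is clear if $\Delta_*=d/2$. Otherwise it follows from $\Delta_*^2<r^2\leq C_r$.

\subsection{Accessibility of the de Donder Gauge}

A massless field of spin $s\geq1$ is a symmetric tensor $\varphi$ with $\tr^2\varphi=0$. Its gauge transformations are $\varphi\to\varphi+\grad\xi$, with $\xi$ traceless of rank $s-1$ \cite{Fronsdal}. The de Donder functional $\mathcal G\varphi=\dv\varphi-\frac12\grad\tr\varphi$ is traceless, and by \eqref{comm}
\begin{equation}
\mathcal G\grad\xi=-(L+C_{s-1})\xi\,.
\end{equation}
By \eqref{realspec} and \eqref{iso}, this ghost operator is an isomorphism $H^1\to H^{-1}$ and $L^2\to H^{-2}$. We conclude:

\medskip
\noindent\textbf{Theorem 2.} \emph{For every square-integrable $\varphi$ there is exactly one square-integrable $\xi$ with $\mathcal G(\varphi+\grad\xi)=0$. It satisfies $\|\xi\|_{H^1}\leq C\|\varphi\|$.}
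\medskip

The bound $\Omega<1$ cannot be raised. Take $\beta>0$, $\theta_1=i\beta\Omega$, the other angles zero, $n=0$, and
\begin{equation}\label{example}
P=(y_1+iy_2)^N(u_1+iu_2)^r\,,\qquad m_1=N+r\,,\qquad E=\Omega(N+r)\,.
\end{equation}
The last two terms of \eqref{triangular} annihilate $P$. So, for any value of $\Omega$, the operator $L+C_r$ acts on it as $(\Delta+r)(d+r-\Delta)$, with $\Delta=E-N$. At
\begin{equation}
\Omega=1+\frac{d}{N+r}\,,\qquad r=s-1\,,\quad N\geq1\,,
\end{equation}
we have $\Delta=d+r>d/2$, and hence a square-integrable ghost zero mode. These values accumulate at $\Omega=1$.

\subsection{Decomposition of the Fluctuations}

We next show that every square-integrable traceless tensor of rank $s\geq1$ splits, uniquely and continuously, as
\begin{equation}\label{york}
\phi=\phi^{TT}+G\xi\,,\qquad\dv\phi^{TT}=0\,,\qquad\xi\in H^1\,.
\end{equation}
It is enough to invert $\dv G$. From \eqref{comm} and $\dv(u^2\,\cdot)=2\grad+u^2\dv$, we find on rank $r$
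\begin{equation}\label{Q}
-a_r\dv G=a_r(\Lambda+2C_r)-a_{r-1}G\dv\,,
\end{equation}
where the last term is absent for $r=0$. Set $B_r=\sum_{i=r}^{s-1}a_i(\Lambda+2C_i)$ and $B_s=0$. On rank $r\leq s-1$ define
\begin{equation}
A_r:=B_{r+1}-a_r\dv G=B_r-a_{r-1}G\dv\,,
\end{equation}
where the second equality is \eqref{Q}.

On rank $r$, the operator $B_r$ is a positive multiple of $L-\lambda$ for some real $\lambda\leq-C_r$. By \eqref{realspec} it is an isomorphism $H^{k+2}\to H^k$ for all $k$. In particular, so is $A_0=B_0$. Suppose that $A_{r-1}$ is an isomorphism, and let $Y=1+a_{r-1}GA_{r-1}^{-1}\dv$. This operator is bounded on every $H^k$. Since $\Lambda$ commutes with $G$ and $\dv$,
\begin{equation}
A_rY=YA_r=B_r\,,
\end{equation}
as in Jacobson's lemma relating the inverses of $1-ab$ and $1-ba$. Hence $A_r$ is an isomorphism. By induction, so is $A_{s-1}=-a_{s-1}\dv G$.

This proves \eqref{york}, with $\phi^{TT}=\Pi\phi$ and $\Pi=1-G(\dv G)^{-1}\dv$. The projection $\Pi$ need not be orthogonal, but it is bounded on every $H^k$ and commutes with $L$.

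\subsection{The Transverse-Traceless Spectrum}

\noindent\textbf{Theorem 3.} \emph{For every $s\geq0$, the spectrum of $L$ on TT tensors of spin $s$ is \eqref{main}. The half-line is the essential spectrum and contains no eigenvalues. The remaining points are semisimple eigenvalues, with multiplicity twice the order of the pole. There are none if $\beta$ is real and $s\Omega\leq d/2$, and infinitely many otherwise.}
\medskip

To prove this we write the divergence of a traceless tensor of rank $s$ in the frame:
\begin{equation}\label{div}
\dv=(e_0-d-s+1)\partial_{u_0}+e_a\partial_{u_a}\,.
\end{equation}
Here we used $\partial_{u_a}T_a=-(d+s-1)\partial_{u_0}$, which holds on harmonic polynomials of degree $s$. For $s=0$ there is no constraint and $\Pi=1$.

We start with the half-line. Take non-zero $\epsilon\in W_s$ and $\chi\in C_c^\infty(1,2)$, a real $\alpha$, and
\begin{equation}
\phi_k=k^{-1/2}\chi\!\left(k^{-1}\log|y|\right)|y|^{-d/2+i\alpha}\,\epsilon\,.
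\end{equation}
These fields have constant norm and tend weakly to zero. By \eqref{L}, $(L-d^2/4-\alpha^2-s)\phi_k\to0$. Since $\partial_{u_0}\epsilon=0$, only the last term of \eqref{div} acts on them, and it gains a factor $1/|y|$. So $\dv\phi_k\to0$ in $H^1$, and $\phi_k-\Pi\phi_k\to0$ in $H^2$. After normalization, $\Pi\phi_k$ is a TT Weyl sequence. Away from the half-line, the restriction of $L-\lambda$ to TT tensors is a direct summand of $L-\lambda$. By the argument of Section \ref{sec:ess} it is Fredholm of index zero, so only eigenvalues remain to be found.

By Section 3, the generalized TT eigenfunctions lie in the kernels of $\dv$ on the spaces $\mathcal F_{n,m}$, and in their mirror images. On polynomials \eqref{div} does not raise the degree, and its diagonal part in degree $N$ is
\begin{equation}
(\Delta-d-s+1)\,\partial_{u_0}\,,\qquad\Delta=E_{n,m}-N\,.
\end{equation}
By \eqref{realbound}, the prefactor does not vanish in any degree present in $\mathcal F_{n,m}$. The map $\partial_{u_0}$ commutes with $J$, is onto the traceless tensors of rank $s-1$, and has kernel $W_s$. We can therefore solve $\dv P=0$ from the top degree downwards. The possible leading terms of degree $N$ are exactly the elements of $\mathcal P_N\otimes W_s$ with $J=m$.

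On these leading terms $L$ acts as the scalar $\Delta(d-\Delta)+s$. The function $\Delta(d-\Delta)$ is injective on $\re\Delta>d/2$, so different degrees give different scalars. Hence $L$ is diagonalizable on the kernel of $\dv$ in $\mathcal F_{n,m}$. The same function avoids $[d^2/4,\infty)$, so no eigenvalue is embedded. Summing over the sectors gives \eqref{main} and the multiplicities.

Finally, if $\beta$ is not real, then $\re E_{n,m}$ is unbounded above as $n$ varies, and there are infinitely many eigenvalues. If $\beta$ is real, the largest value of $\re\Delta$ is $\Omega s$ by \eqref{realbound}. It is attained for every $n$, at $N=0$ and $m_j=\pm s$ in the plane with the largest $|\im\theta_j|$. This completes the proof.

As an application, take $\beta$ real and $\theta$ imaginary, which is the grand-canonical ensemble. The TT kinetic operator of a massless field is $L+(s+d-2)(s-2)-s$. By Theorem 3, the smallest real part in its spectrum is exactly
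\begin{equation}
(d+s-2-\Delta_*)(s-2+\Delta_*)\,,\qquad\Delta_*=\max\left(\tfrac d2,\Omega s\right).
\end{equation}
The graviton has bound states for $\Omega>1/2$ in AdS$_3$, for $\Omega>3/4$ in AdS$_4$, and for no $\Omega<1$ in higher dimensions. Its gap closes as $\Omega\to1$ only in AdS$_3$.

\subsection{The Saddles of AdS$_3$ Gravity}

For $d=2$ and $s\geq1$, the poles \eqref{poles} are
\begin{equation}\label{d2}
\Delta=\frac{i(2\pi n-\theta m)}{\beta}-|m\mp s|-2j\,,\qquad n,m\in\Z\,,\quad j=0,1,2,\dots
\end{equation}
For real moduli none of them has $\re\Delta>1$, and $s=1,2$ give back the spectra of \cite{AGGL}.

On the rotating BTZ black hole \eqref{btz}, spin $s$ has bound states precisely when $r_-/r_+>1/s$. For the graviton, \eqref{d2} gives
\begin{equation}
\Spec_{TT}(-\nabla^2-2)=[1,\infty)\cup\left\{\Delta(2-\Delta)\ :\ \Delta=2-m(1-\Omega)+\frac{in}{r_+}\,,\ 2\leq m<\frac1{1-\Omega}\,,\ n\in\Z\right\},
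\end{equation}
and each eigenvalue is double. The $n=0$ eigenvalues are those of \cite{KMRRT}, up to the normalization of the operator, and the range of $m$ is the one found in \cite{Mancilla}. Theorem 3 shows that the full operator has no other spectrum.

For the $SL(2,\Z)$ images \cite{MW} we have $\beta=-i\pi(\gamma\tau-\gamma\tilde\tau)$ and $\theta=\pi(\gamma\tau+\gamma\tilde\tau)$. Here $\tau$ and $\tilde\tau$ lie in the upper and lower half-planes, so \eqref{domain} holds for every $\gamma$. At real temperature and real non-zero angular velocity, $\tau$ and $\tilde\tau$ are imaginary and $|\tau|\neq|\tilde\tau|$. On the imaginary axis, $\re\gamma\tau$ is a strictly monotonic function of $|\tau|$ unless one of the lower entries of $\gamma$ vanishes. So $\beta$ is not real on any of these saddles except thermal AdS and BTZ. On all the others, every spin, including zero, has infinitely many eigenvalues, however slow the rotation.

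\section{Summary}

We have found the spectrum of the tensor Laplacians on complex thermal AdS$_{d+1}$ in the whole domain \eqref{domain}. The essential spectrum does not depend on the moduli. The remaining eigenvalues correspond to the poles of the free-field partition function with $\re\Delta>d/2$, and their eigenfunctions are polynomials on horospheres. The absence of eigenvalues found in \cite{AGGL} persists exactly when $\beta$ is real and $s\Omega\leq d/2$.

The ghost operator stays invertible even where eigenvalues appear. As a consequence, the de Donder gauge and the TT decomposition are available for every spin in the whole domain, and in particular on every saddle of the Maloney--Witten sum.

These statements refer to the contour \eqref{metric} and to the Hermitian norm. We have not studied other contours, nor the convergence of eigenfunction expansions.

\appendix
\section{The Laplacian Near the Conformal Boundary}

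We follow the method of freezing the coefficients at the boundary \cite{Mazzeo,Lee}. The frozen operator is now complex, and we reduce it to the real one by a complex rotation and a dilation argument in the spirit of \cite{AC}.

\subsection{The Model Operator}\label{app:model}

For $\kappa\in\C^d$ with $\kappa\cdot\kappa\notin(-\infty,0]$, consider
\begin{equation}
\cN(\kappa)=-\partial_\zeta^2+\tfrac{d^2}4+\cM-2ie^\zeta\,\kappa\cdot T+e^{2\zeta}\,\kappa\cdot\kappa
\end{equation}
as a map from $\mathcal Y=\{f\in H^2(\R;V):e^\zeta f',\,e^{2\zeta}f\in L^2\}$ to $L^2(\R;V)$. Let $\lambda_0=d^2/4+\min c$. We prove three statements:
\begin{enumerate}
\item[(a)] If $\lambda\notin\Sigma$, then $\cN(\kappa)-\lambda$ is invertible.
\item[(b)] If $\lambda\in\Sigma$, then $\inf\|(\cN(\kappa)-\lambda)f\|/\|f\|=0$, where $f$ runs over non-zero elements of $C_c^\infty$.
\item[(c)] $\Sigma=[\lambda_0,\infty)\cup\Sigma_p$.
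\end{enumerate}

Write $\kappa\cdot\kappa=\omega^2$ with $\re\omega>0$. Some element of $SO(d,\C)$ takes $\kappa$ to $(\omega,0,\dots,0)$, and its action on $V$ commutes with $\cM$. So it is enough to treat this case, which we call $\cN_\omega$. A translation in $\zeta$ rescales $\omega$ by a positive number.

Suppose first that $\lambda\notin[\lambda_0,\infty)$. We claim that $\|f\|_{\mathcal Y}\leq C\|(\cN_\omega-\lambda)f\|$ for $f$ supported in $|\zeta|>R$, with $R$ large. On $\zeta<-R$ the operator is an $O(e^{-R})$ perturbation of $-\partial_\zeta^2+d^2/4+\cM-\lambda$, which is invertible by Fourier transform. On $\zeta>R$ we integrate by parts:
\begin{equation}
\re\left\langle e^{2\zeta}f,\ \omega^{-1}(-f''+\omega^2e^{2\zeta}f)\right\rangle\geq\re(\omega^{-1})\|e^\zeta f'\|^2+\re\omega\,\|e^{2\zeta}f\|^2-Ce^{-R}\|e^\zeta f'\|\,\|e^{2\zeta}f\|\,.
\end{equation}
This bounds $e^\zeta f'$ and $e^{2\zeta}f$, and then $f''$, by $\|-f''+\omega^2e^{2\zeta}f\|$. The other terms of $\cN_\omega-\lambda$ are $O(e^{-R})\|e^{2\zeta}f\|$ and can be absorbed. Adding the interior estimate on a bounded interval, we see that fact 1 of Section \ref{sec:ess} applies to $\cN_\omega-\lambda$ on the whole half-plane $\re\omega>0$.

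For $\omega>0$ the potential $d^2/4-\sum_a(ie^\zeta\kappa_a+T_a)^2$ is Hermitian and positive, so $\cN_\omega$ is essentially self-adjoint on $C_c^\infty$. By the estimates above, its closure has domain $\mathcal Y$. A Fourier transform in $x$, with $z=e^\zeta$ and $\psi=z^{d/2}f$, turns $L_\HH$ into the direct integral of the $\cN(p)$, $p\in\R^d\setminus\{0\}$. These are all unitarily equivalent. So each of them has spectrum $\Sigma$ and eigenvalues $\Sigma_p$.

It follows that, for $\lambda\notin[\lambda_0,\infty)$, the family $\cN_\omega-\lambda$ is holomorphic and Fredholm of index zero. The set of $\omega$ at which it is not invertible is invariant under positive rescalings. By fact 2 this set is either empty or the whole half-plane, and real $\omega$ decides which. It is empty if $\lambda\notin\Sigma$. If $\lambda\in\Sigma$, there is a kernel for every $\omega$, and in particular $\lambda\in\Sigma_p$.

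For $\lambda\geq\lambda_0$, long wave packets moving to $\zeta=-\infty$ give (b) for every $\omega$. In particular $[\lambda_0,\infty)\subset\Sigma$. Since $C_c^\infty$ is dense in $\mathcal Y$, the three statements follow.

\subsection{The Fredholm Estimate and the Weyl Sequences}\label{app:est}

Write $y=\hat y/\rho$ with $|\hat y|=1$, and let $w$ be local coordinates on the boundary $S^1\times S^{d-1}$. Near $\rho=0$ the measure is comparable to $\rho^{-d-1}d\rho\,dw$, and the Sobolev norms are built from $\rho\partial_\rho$ and $\rho\partial_w$. Expanding \eqref{L} gives
\begin{equation}
L=-(\rho\partial_\rho)^2+d\,\rho\partial_\rho-\sum_a(\rho X_a+T_a)^2+\rho\,\mathcal R\,,\qquad X_a=\partial^S_a+\hat y_a\,\beta^{-1}(\partial_v-\theta\cdot K)\,.
\end{equation}
Here $\partial^S$ is the gradient on the sphere, and $\mathcal R$ has order two in $\rho\partial_\rho$ and $\rho\partial_w$, with bounded coefficients.

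Fix a boundary point $w_0$. Let $L_0$ be the operator on $\R_+\times\R^d$ obtained by dropping $\mathcal R$ and freezing the coefficients of the $X_a$ at $w_0$. On $\rho^{d/2}f(\log\rho)e^{ip\cdot w}$ it acts as $\cN(\kappa(p))$, where $i\kappa_a(p)$ is the symbol of $X_a$. For $p=(k,\eta)$, with $\eta$ tangent to the sphere,
\begin{equation}
\kappa\cdot\kappa=|\eta|^2+\beta^{-2}(k-\theta\cdot\ell)^2\,,\qquad\textstyle\sum_j|\ell_j|\leq|\eta|\,,
\end{equation}
where $\ell$ is now computed with $\hat y$. The computation \eqref{pos} shows that $\re(\beta\,\kappa\cdot\kappa)>0$ for $p\neq0$. Hence $\kappa\cdot\kappa\notin(-\infty,0]$, and Appendix \ref{app:model} applies.

Let $\lambda\notin\Sigma$. By (a) and compactness, the inverses of $\cN(\kappa(p))-\lambda$ are uniformly bounded from $L^2$ to $\mathcal Y$ for $|p|=1$. Any other $p\neq0$ is reduced to this case by translating $\zeta$ by $\log|p|$. Plancherel's theorem then gives
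\begin{equation}
\|\phi\|_{H^2}\leq C\|(L_0-\lambda)\phi\|\,.
\end{equation}
The coefficients of $L-L_0$ vanish at $(\rho,w)=(0,w_0)$. So the same estimate holds for $L$ when $\phi$ is supported near that point. We cover the boundary by finitely many such neighbourhoods and take a partition of unity depending only on $w$. Its commutators with $L$ are $O(\rho)$. The estimate therefore holds for all $\phi$ supported in $\rho<\varepsilon$, for small $\varepsilon$. Combining it with the interior elliptic estimate proves \eqref{apriori}.

Now let $\lambda\in\Sigma$ and $\varepsilon>0$, and fix $p\neq0$. By (b) there is $f\in C_c^\infty$ with $\|(\cN(\kappa(p))-\lambda)f\|\leq\varepsilon\|f\|$. Multiplying $\rho^{d/2}f(\log\rho)e^{ip\cdot w}$ by a slowly varying cutoff in $w$, we get a compactly supported $\phi$ with $\|(L_0-\lambda)\phi\|\leq2\varepsilon\|\phi\|$. Dilations of $(\rho,w-w_0)$ commute with $L_0$ and preserve the Sobolev norms of the model. They shrink the support of $\phi$ to the point $(0,w_0)$, where $L-L_0$ is negligible. Letting $\varepsilon\to0$ while shrinking the supports gives a Weyl sequence for $L$ at $\lambda$.

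\end{document}
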